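\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\title{Roots of $\mathbb P$-twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \E {\mathcal E}
\newcommand \JJ {\mathbb J}
\renewcommand \L {\mathcal L}
\newcommand \M {\mathcal M}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \PP {\mathcal P}
\newcommand \Q {\mathcal Q}
\newcommand \Z {\mathbb Z}
\newcommand \KN {K\!N}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \End {End}
\DeclareMathOperator \RHom {RHom}
\DeclareMathOperator \RGamma {R\Gamma}
\DeclareMathOperator \Sym {Sym}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \NS {NS}
\DeclareMathOperator \id {id}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
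\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Addington, Donovan, and Meachan asked whether the $\P$-twist around the
structure sheaf of a hyperk\"ahler variety has interesting factorizations.
For every $n \ge 2$ we exhibit projective hyperk\"ahler $2n$-folds on which
this twist is a square, and is a fourth power up to shift; for even $n$ no
shift is needed. The square root comes from a birational involution which
is a Mukai flop. The fourth root is a relative Fourier transform, whose
inversion formula acquires a $\P$-twist from a reducible curve.
\end{abstract}

\maketitle

\section*{Introduction}

On a principally polarized abelian $n$-fold, the Fourier transform $\Phi$
obeys Mukai's inversion formula \cite{mukai}:
\[ \Phi^2 = (-1)^*[-n], \qquad\text{so}\qquad \Phi^4 = [-2n]. \]
Arinkin \cite{arinkin} extended the transform and the formula to compactified
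Jacobians of integral curves with planar singularities. Melo, Rapagnetta, and
Viviani \cite{mrv2} went on to reduced curves. A reducible curve has several
compactified Jacobians, however, and inversion can carry one to another. In a
family of curves it is then only a birational map. We show that when this map
is a Mukai flop, $\Phi^4$ can differ from a shift by a $\P$-twist.

Huybrechts and Thomas \cite{ht} attached an autoequivalence $P_\E$ to each
$\P^n$-object $\E$. On a hyperk\"ahler $2n$-fold $X$ the basic examples are
$\O_X$ and the line bundles on a Lagrangian $\P^n$. For $n=1$ the twist is the
square of a spherical twist. For a Lagrangian $\P^n$, Addington, Donovan, and
Meachan \cite{adm}, extending a local result of Cautis \cite{cautis}, wrote it
as a composition $D^b(X) \to D^b(X') \to D^b(X)$ through the Mukai flop $X'$.
They proposed these two factors as a substitute for a square root, remarking
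that an actual one is not available for $n > 1$. They then asked whether other
$\P$-twists, and $P_{\O_X}$ in particular, can be factored.

\subsection*{Square roots}
Our first observation is that the existence of an actual square root depends
on $X$. By the \emph{degree} of a line bundle on $X$ we mean its degree on a
line in $\P^n$.

\begin{mainthm} \label{thm_square}
Let $X$ be a smooth quasi-projective $2n$-fold containing a $\P^n$ with normal
bundle $\Omega^1_{\P^n}$. Suppose there is an isomorphism $X' \cong X$ which
turns the Mukai flop into a birational involution $\iota$ of $X$. Let $\Lambda$
be a line bundle of degree $2k-n-1$ with $\iota^*\Lambda \cong \Lambda^{-1}$.
Then
\[ P_{\O_{\P^n}(-k)} = (\KN_k \circ \Lambda)^2, \]
where $\KN_k$ is the Kawamata--Namikawa equivalence recalled in
\S\ref{review}.
\end{mainthm}

\noindent For odd $n$ one may take $\Lambda = \O_X$. The theorem already applies
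to the cotangent bundle of $\P^n$, for every $k$ (Remark \ref{local}). It
follows quickly from \cite{adm}, and is proved in \S\ref{square}.

\subsection*{Fourth roots}
Next we take a K3 surface with a linear system $B \cong \P^n$ of genus-$n$
curves, all integral except for one union of two rational curves. Let
$J \to B$ be a relative compactified Jacobian of degree zero. It is a
hyperk\"ahler variety of K3$^{[n]}$ type, and its fiber over the reducible curve
contains a Lagrangian $\P^n$. The precise choices are made in \S\ref{fourth}.

\begin{mainthm} \label{thm_fourth}
The Poincar\'e sheaf on $J \times_B J$, tensored with a suitable line bundle,
induces an autoequivalence $\Phi$ of $D^b(J)$ with
\[ \Phi^4 = P_{\O_{\P^n}}[-2n]. \]
\end{mainthm}

\noindent In fact $\Phi^2[n]$ is one of the square roots from Theorem
\ref{thm_square}. The reason is that the $n+1$ stable bidegrees on the
reducible curve transform into a window for the flop. That Fourier duality
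should exchange stability parameters and windows is a theme of P\u{a}durariu
and Toda \cite{pt}. The formula also resembles the chain relation in the mapping
class group of a torus with one boundary component; for mapping class groups
acting in genus one, see Sibilla \cite{sibilla}.

\subsection*{The structure sheaf}
Our main result answers the question from \cite{adm}.

\begin{mainthm} \label{thm_O}
For every $n \ge 2$ there are infinitely many $16$-dimensional families of
projective hyperk\"ahler varieties $X$ of K3$^{[n]}$ type having an
autoequivalence $R$ with
\[ P_{\O_X} = R^4[2n]. \]
In particular $P_{\O_X}$ is a square, and for even $n$ it is a fourth power.
\end{mainthm}

\noindent In \S\ref{structure} we choose the K3 surface so that $X = J$ has a
second Lagrangian fibration, whose zero section is the $\P^n$ of Theorem
\ref{thm_fourth}. The Fourier transform $\hat\Phi$ of that fibration takes
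$\O_{\P^n}$ to $\O_X$, and $R = \hat\Phi \Phi \hat\Phi^{-1}$. The idea of
conjugating a $\P$-twist by Arinkin's transform comes from \cite{adm2}, where it
is applied to the $\P$-functor of a universal sheaf.

These are existence theorems on special varieties. We do not classify the roots
of a $\P$-twist, and we do not decide whether $P_{\O_X}$ has any for a very
general polarized $X$. Nor do we reach the larger problem behind \cite{adm},
that of finding derived equivalences and twists for arbitrary flops.

\subsection*{Conventions}
The ground field is $\C$, and $n \ge 2$. Functors are derived, and an equality
of Fourier--Mukai functors means an isomorphism of kernels. A line bundle also
denotes the functor of tensoring with it. For a sheaf on a space over
$B \cong \P^n$, the suffix $(j)$ means tensoring with the pullback of $\O_B(j)$.

\section{Review of flops and compactified Jacobians} \label{review}

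\subsection*{Mukai flops}
Let $X$ be a smooth quasi-projective $2n$-fold containing $\P \cong \P^n$ with
normal bundle $\Omega^1_\P$. Let $X \xleftarrow{q} \tilde X \xrightarrow{p} X'$
be its Mukai flop, which we assume to be quasi-projective, and let
$\P' \subset X'$ be the dual projective space. The exceptional divisor $E$ is
the incidence variety in $\P \times \P'$. Glue the two along $E$ to get
\[ \hat X = \tilde X \cup_E (\P \times \P'), \]
with projections $\hat q$ to $X$ and $\hat p$ to $X'$. A line bundle on $\hat X$
is determined by its restrictions to the two components, since
$H^0(\O_E) = \C$. Let $\L$ be the one restricting to $\O_{\tilde X}(E)$ and
$\O(-1,-1)$, and put
\[ \KN_k = \hat p_*(\L^k \otimes \hat q^*(-)), \qquad
   \KN'_k = \hat q_*(\L^k \otimes \hat p^*(-)). \]

\begin{thm}[{\cite{kawamata,namikawa}, \cite[Thm.~B]{adm}}] \label{flopflop}
These functors are equivalences, with $\KN_k^{-1} = \KN'_{n-k}$, and
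\[ P_{\O_\P(k)} = \KN'_{-k} \circ \KN_{n+k+1}. \]
\end{thm}

The only other fact about $\P$-twists that we need is that
$\Psi P_\E \Psi^{-1} = P_{\Psi(\E)}$ for any equivalence $\Psi$; see for example
\cite[\S1]{adm2}.

\subsection*{Poincar\'e sheaves}
Let $S$ be a K3 surface and $h$ an ample class with $h^2 = 2n-2$. Suppose that
every member of $B = |h| \cong \P^n$ is reduced and the general one is smooth.
Set
\[ v = (0,h,1-n). \]
Let $\JJ \to B$ be the space of simple pure sheaves with Mukai vector $v$. These
are torsion-free sheaves of rank one and degree zero on the curves $C \in B$.
The space $\JJ$ is smooth but need not be separated. A stability condition with
no strictly semi-stable sheaves selects an open subspace $J \subset \JJ$, flat
and projective over $B$, called a \emph{fine compactified Jacobian}. Line
bundles are dense in each fiber \cite{mrv1}, so their complement has codimension
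at least $2$ in $J$.

On the open set of pairs $(x,y) \in \JJ \times_B \JJ$ where one of the two
sheaves is a line bundle, the Poincar\'e bundle is
\begin{equation} \label{poincare}
\PP(x,y) = \det\RGamma(x \otimes y)^{-1} \otimes \det\RGamma(x)
 \otimes \det\RGamma(y) \otimes \det\RGamma(\O_C)^{-1}.
\end{equation}
It is symmetric, and it is trivial when $x = \O_C$. On pairs of line bundles it
is bimultiplicative, being the inverse of the Deligne pairing. We use the same
letter for its underived pushforward to $\JJ \times_B \JJ$.

\begin{thm}[Arinkin \cite{arinkin}; Melo, Rapagnetta, Viviani \cite{mrv2}]
\label{autoduality}
For any two fine compactified Jacobians $J$ and $J'$, the sheaf $\PP$ on
$J \times_B J'$ is maximal Cohen--Macaulay and induces an equivalence
$D^b(J) \to D^b(J')$.
\end{thm}

\noindent The first reference treats integral curves and the second reduced
curves; for the formulation in families see also \cite{msy}. The fiber product
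is Gorenstein and $\omega_{J/B} = \O(n+1)$, so by Grothendieck duality the
inverse equivalence has kernel
\begin{equation} \label{inverse}
\PP^\vee(n+1)[n].
\end{equation}

\subsection*{Nef cones and the Torelli theorem}
The Mukai pairing on $H^*(S,\Z)$ is
\[ \langle (r,D,\chi), (r',D',\chi') \rangle = D \cdot D' - r\chi' - r'\chi. \]
Let $J$ be the moduli space of stable sheaves of class $v$ for a generic
polarization. It is a projective hyperk\"ahler variety of K3$^{[n]}$ type, and
$H^2(J,\Z)$ is Hodge isometric to $v^\perp$. We normalize this isometry as in
\cite{bm}: the degree of $w \in v^\perp$ on a family of sheaves $\mathcal F$ over
a curve is $\langle w, v(\mathrm{pr}_{S*}\mathcal F) \rangle$. This gives the
following rules.
\begin{itemize}
\item The class $f = (0,0,-1)$ is the pullback of $\O_B(1)$.
\item On a pencil of extensions $0 \to K \to F \to Q \to 0$ with $K$ and $Q$
fixed, $w$ has degree $\langle w, v(K) \rangle$.
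\item On a line in the zero section $\{\O_C\}$, $w$ has degree
$\langle w, (1,0,1) \rangle$.
\end{itemize}

By a \emph{wall} we mean a hyperplane $a^\perp \subset \NS(J)_{\mathbb R}$ that
meets the open positive cone, where $a \in H^*(S,\Z)$ is an algebraic class with
\[ a^2 \ge -2, \qquad 0 \le \langle a,v \rangle \le n-1. \]

\begin{thm}[{Bayer, Macr\`i \cite[Thm.~12.1]{bm}}] \label{nef}
The nef cone of $J$ is the closure of one of the chambers into which the walls
divide the positive cone.
\end{thm}

\begin{thm}[{Verbitsky \cite{verbitsky}; Markman
\cite[Thms.~1.3 and 9.8]{markman}}] \label{torelli}
Let $\hat J$ be a second such moduli space, for a K3 surface $\hat S$ and a
class $\hat v$. Let $g\colon H^*(\hat S,\Z) \to H^*(S,\Z)$ be a Hodge isometry
that takes $\hat v$ to $v$, and takes an ample class of $\hat J$ to an ample
class of $J$. Then $g|_{\hat v^\perp}$ is induced by an isomorphism
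$\hat J \cong J$.
\end{thm}

\section{Square roots via involutions} \label{square}

Return to a general Mukai flop. For a line bundle $L$ on $X$, write $L'$ for the
line bundle on $X'$ that agrees with it on $X \setminus \P$.

\begin{lem} \label{commute}
If $L$ has degree $d$, then $L'$ has degree $-d$ and
\begin{equation} \label{commute_eq}
\KN_k \circ L = L' \circ \KN_{k-d}.
\end{equation}
Moreover $\KN_k(L) \cong L'$ whenever $k-n \le d \le k$.
\end{lem}

\begin{proof}
The bundles $p^*L'$ and $q^*L$ differ by a multiple of $E$. Restricting to $E$,
where $\O_E(E) = \O_E(-1,-1)$, we find that $p^*L' = q^*L \otimes \O(dE)$ and
that $L'$ has degree $-d$. Thus $\hat p^* L'$ and $\hat q^* L \otimes \L^d$
agree on both components of $\hat X$, so they are isomorphic. The projection
formula now gives \eqref{commute_eq}.

For the last assertion it remains to see that $\hat p_* \L^j = \O_{X'}$ for
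$0 \le j \le n$. There are exact sequences
\begin{gather*}
0 \to \O_{\P \times \P'}(-j-1,-j-1) \to \L^j \to \O_{\tilde X}(jE) \to 0, \\
0 \to \O_{\tilde X}((j-1)E) \to \L^j \to \O_{\P \times \P'}(-j,-j) \to 0.
\end{gather*}
Since $p$ is a blow-up in codimension $n$, we have $p_*\O(iE) = \O_{X'}$ for
$0 \le i \le n-1$. Also $\O_\P(-i)$ has no cohomology for $1 \le i \le n$. Use
the first sequence for $j < n$ and the second for $j = n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_square}]
Identify $X'$ with $X$. The indeterminacy loci of $\iota$ and $\iota^{-1}$ are
$\P$ and $\P'$, so $\P = \P'$. Now $p$ and $q$ are both blow-ups of $X$ along
$\P$, so $\iota$ lifts to an involution of $\tilde X$ that exchanges them. On $E$
this involution is the restriction of the swap of $\P \times \P$. The two glue to
an involution of $\hat X$ which exchanges $\hat p$ with $\hat q$ and preserves
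$\L$. Therefore $\KN_j = \KN'_j$ for all $j$.

By hypothesis $\Lambda' = \Lambda^{-1}$, so \eqref{commute_eq} reads
$\KN_k \circ \Lambda = \Lambda^{-1} \circ \KN_{n-k+1}$. Hence
\[ (\KN_k \circ \Lambda)^2 = \KN_k \circ \KN_{n-k+1} = P_{\O_\P(-k)} \]
by Theorem \ref{flopflop}.
\end{proof}

\begin{rmk} \label{local}
The cotangent bundle of $\P^n$ and its flop are the two Springer resolutions of
the variety of traceless $(n+1) \times (n+1)$ matrices of rank at most one.
Transposition exchanges them, giving an involution $\iota$ as in the theorem. A
line bundle here is determined by its degree, so every one satisfies
$\iota^*\Lambda \cong \Lambda^{-1}$. Thus every $P_{\O_\P(k)}$ is a square.
\end{rmk}

\section{Fourth roots via windows} \label{fourth}

\subsection*{The surface}
Set $N = n+3$ and fix an odd integer $b > N$. Let $\Pi$ be the lattice with basis
$C_1, C_2, A$ and Gram matrix
\[ \begin{pmatrix} -2 & n+1 & 1 \\ n+1 & -2 & -1 \\ 1 & -1 & -2b \end{pmatrix}. \]
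We add an orthogonal summand $\Z c$, where $c^2$ is even and $c^2 < -2N$. The
class $c$ plays no role until \S\ref{structure}, where its square will be
chosen.

Put $h = C_1 + C_2$. Then $h^2 = 2n-2$, $h \cdot C_i = n-1$, and
$h \cdot A = h \cdot c = 0$. An element of $h^\perp$ has the form
$D = x(C_1-C_2) + yA + zc$, and
\[ D^2 = -2N(x - y/N)^2 - 2(b - 1/N)y^2 + z^2c^2. \]
So $\Pi \oplus \Z c$ has signature $(1,3)$, and
\begin{equation} \label{short}
D \cdot h = 0 \text{ and } D^2 \ge -2N
\quad\Longrightarrow\quad D = 0 \text{ or } \pm(C_1-C_2).
\end{equation}

There is a $16$-dimensional family of K3 surfaces $S$ whose very general member
has $\Pic(S) = \Pi \oplus \Z c$ \cite[Cor.~2.9]{morrison}. Fix such a member. By
\eqref{short} no $(-2)$-class is orthogonal to $h$, so after applying
reflections and a sign we may assume that $h$ is ample.

Every curve has degree divisible by $n-1$. The classes $C_i$ are effective by
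Riemann--Roch and have degree $n-1$, so they are represented by smooth rational
curves. If $D$ is any curve of degree $n-1$, then it is integral, so
\[ (2D-h)^2 = 4D^2 - 2(n-1) \ge -2N. \]
Since $h$ is primitive, \eqref{short} shows that $D = C_1$ or $C_2$. Thus
$C_0 := C_1 \cup C_2$ is the only non-integral member of $B = |h|$. In
particular $|h|$ has no fixed component, so its general member is smooth.

\subsection*{The flop}
For a sheaf $F \in \JJ$ supported on $C_0$, let $d_j$ be the degree of the line
bundle $F|_{C_j}/\text{torsion}$. Let $J_i \subset \JJ$ consist of all sheaves on
the integral curves, together with those on $C_0$ that satisfy
\[ d_1 \ge i, \qquad d_2 \ge -n-i. \]
For $i = \lfloor -n/2 \rfloor$ these inequalities express stability with respect
to a small generic perturbation of $h$ which has larger degree on $C_1$ than on
$C_2$. Tensoring with $A$ preserves $v$ and takes $J_i$ to $J_{i+1}$. So every
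$J_i$ is a fine compactified Jacobian, and all the results of \S\ref{review}
apply to it. We set
\[ J = J_0, \qquad J' = J_1. \]
A degree-zero line bundle on $C_0$ lies in $J$ exactly when $0 \le d_1 \le n$.

The sheaves in $J \setminus J'$ are those with $d_1 = 0$, that is, the non-split
extensions
\begin{equation} \label{extension}
0 \to \O_{C_2}(-n-1) \to F \to \O_{C_1} \to 0.
\end{equation}
Here and below, twists on $C_j \cong \P^1$ indicate degrees. The group $\Ext^1_S$
in question has dimension $C_1 \cdot C_2 = n+1$. The outer terms are simple and
have no maps between them, so these extensions form an embedded projective space
$\P \cong \P^n$ in $J$. It is Lagrangian, and so has normal bundle $\Omega^1_\P$.
Likewise $\P' := J' \setminus J$ parametrizes the extensions in the opposite
order.

In the universal extension over $\P$, the first term of \eqref{extension} is
tensored with $\O_\P(1)$. Substituting this and its analogue over $\P'$ into
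\eqref{poincare}, we get
\begin{equation} \label{degrees}
\PP(-,y)|_\P = \O_\P(d_1(y)), \qquad \PP(-,y)|_{\P'} = \O_{\P'}(-d_1(y))
\end{equation}
for every degree-zero line bundle $y$ on $C_0$.

Let $G = \O_S((n+1)A)$. Restricting $G$ to the curves $C \in B$ gives a section
of $\JJ \to B$, and hence a line bundle
\[ \M = \PP(-,G) \]
on $\JJ$. It has degree $n+1$ on $\P$ and degree $-n-1$ on $\P'$.

\begin{lem} \label{is_flop}
The variety $J'$ is the Mukai flop of $J$ along $\P$. There is a projective
birational morphism $J \to \bar J$ over $B$ whose only non-trivial fiber is $\P$.
\end{lem}

\begin{proof}
Take a very ample line bundle $L'$ on $J'$, and let $d$ be the degree on $\P$ of
its transform $L$ on $J$. If $d \ge 0$, put $Y = J$; otherwise let $Y$ be the
Mukai flop of $J$. In both cases the transform of $L'$ on $Y$ is globally
generated off a $\P^n$ and has non-negative degree on that $\P^n$, so it is nef.
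By the negativity lemma, it and $L'$ have the same pullback to a common
resolution of $Y$ and $J'$. Hence $Y \dashrightarrow J'$ is a morphism. It is
small and $J'$ is smooth, so it is an isomorphism. The degrees of $\M$ rule out
$Y = J$. This proves the first claim, and shows that $d < 0$.

Now let $H$ be ample on $J$, of degree $d_H$ on $\P$. Then
$L^{d_H} \otimes H^{-d}$ is big, is trivial on $\P$, and is positive on all curves
not contained in $\P$. The base-point-free theorem gives the contraction. It is
defined over $B$ because $\P$ lies in one fiber.
\end{proof}

\subsection*{The involution}
Define an involution of $\JJ$ over $B$ by
\[ \iota(F) = \mathcal Hom_C(F,\O_C) \otimes G. \]
For $F$ on $C_0$, dualizing exchanges $d_1$ and $d_2$. Indeed, the largest
subsheaf of $F$ supported on $C_1$ has degree $-n-1-d_2$, and its
$\O_{C_0}$-dual is a line bundle on $C_1$ of degree $d_2$. So $\iota$ acts by
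\[ (d_1,d_2) \mapsto (d_2+n+1,\ d_1-n-1), \]
and therefore restricts to an isomorphism $J' \to J$. We are thus in the
situation of Theorem \ref{thm_square}.

To find $\Lambda$ we compute $\PP(G,G)$. The universal curve in $S \times B$ has
ideal sheaf $\O_S(-h) \boxtimes \O_B(-1)$, so $\det\RGamma(G^j|_C)$ has degree
\[ \chi(G^j(-h)) = n+1 + j^2\gamma \]
on $B$, where $\gamma = c_1(G)^2/2 = -(n+1)^2 b$. Then \eqref{poincare} gives
$\PP(G,G) = \O_B(-2\gamma)$. By bimultiplicativity,
$\iota^*\M \cong \M^{-1}(-2\gamma)$ on the locus of line bundles, and hence
everywhere. Consequently
\[ \Lambda := \M^{-1}(-\gamma) \]
satisfies $\iota^*\Lambda \cong \Lambda^{-1}$, and it has degree $-n-1$ on $\P$.
Theorem \ref{thm_square} with $k=0$, together with \eqref{commute_eq}, now gives
\begin{equation} \label{half}
P_{\O_\P} = \Psi^2, \qquad
\Psi := \iota_* \circ \KN_0 \circ \Lambda = \iota_* \circ \Lambda \circ \KN_{n+1}.
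\end{equation}

\subsection*{Fourier transforms vs.\ the flop}
Consider the kernel
\[ \Q(x,y) = \PP(x,y) \otimes \M(x)^{-1}, \]
where $x$ is the source variable and the target variable $y$ ranges over $J$. By
Theorem \ref{autoduality} it induces equivalences
\[ \Phi_0\colon D^b(J) \to D^b(J), \qquad \Phi_1\colon D^b(J') \to D^b(J). \]
We will identify $\Phi_1^{-1}\Phi_0$ using the next lemma, which is a version of
the window argument in \cite{adm}.

\begin{lem} \label{window}
Let $\P \subset X$ be as in \S\ref{review}, and let $\pi\colon X \to \bar X$ be a
projective birational morphism to a normal variety whose only non-trivial fiber
is $\P$. Suppose that $K \in D^b(X \times X)$ is isomorphic to $\O_\Delta$ away
from $\P \times \P$. Suppose also that the functor $\Xi$ with kernel $K$ satisfies
$\Xi(L_j) \cong L_j$ for line bundles $L_0, \dotsc, L_n$ of consecutive degrees.
Then $K \cong \O_\Delta$.
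\end{lem}

\begin{proof}
Let $V$ be the preimage of a small affine neighborhood of $\pi(\P)$. It is well
known that $T = \bigoplus L_j|_V$ is a tilting bundle; compare \cite{tu}. Indeed,
the Euler sequence shows that $\Sym^m T_\P \otimes \O_\P(l)$ has no higher
cohomology for $m \ge 0$ and $l \ge -n$. By the theorem on formal functions,
$\Ext^{>0}(T,T) = 0$. For the same reason, if $V$ is small enough then the $L_j$
differ by powers of a single globally generated ample line bundle. So $T$
generates by \cite[Lem.~3.2.2]{vdb}.

The support of $K$ lies in $\Delta \cup (\P \times \P)$, so $\Xi$ commutes with
restriction to $V$ and to $V \setminus \P$. Tilting identifies $D^b(V \times V)$
with the bounded derived category of finitely generated $\End(T)$-bimodules,
taking $K$ to $\RHom_V(T,\Xi(T))$. Since $\Xi(T) \cong T$, this is concentrated in
degree zero. By Hartogs' theorem we may compute it on $V \setminus \P$, where
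$\Xi$ is the identity. So it is the diagonal bimodule, and
$K|_{V \times V} \cong \O_\Delta$.

It follows that $K$ is a line bundle on the diagonal of $X$. This line bundle is
trivial outside a subset of codimension $n \ge 2$, hence trivial.
\end{proof}

\begin{prop} \label{fourier_flop}
We have $\Phi_1^{-1} \circ \Phi_0 = \KN_{n+1}$.
\end{prop}

\begin{proof}
Let $U = J \cap J'$. The kernels of $\Phi_0$ and $\Phi_1$ agree when $x \in U$,
and so do those of their inverses. Thus the kernel of $\Phi_1^{-1}\Phi_0$ agrees
on $U \times J'$ with that of $\Phi_1^{-1}\Phi_1$, and on $J \times U$ with that
of $\Phi_0^{-1}\Phi_0$. It follows that the kernel of
\[ \Xi := \KN_{n+1}^{-1} \circ \Phi_1^{-1} \circ \Phi_0 \]
is isomorphic to $\O_\Delta$ away from $\P \times \P$. It suffices to show that it
is a line bundle on the diagonal. All our kernels live on fiber products over
$B$, so we may check this after replacing $B$ by an \'etale neighborhood of
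$[C_0]$ with a single point over $[C_0]$.

The map $J \to B$ is smooth at line bundles. Over a suitable such neighborhood we
can therefore choose sections $y_0, \dotsc, y_n$ of $J$, consisting of line
bundles, with $d_1(y_j) = j$ on $C_0$. Put $L_j = \Q(-,y_j)^{-1}$ on $J$, and let
$L'_j$ be given by the same formula on $J'$. By \eqref{inverse}, the structure
sheaf of the section $y_j$ satisfies
\[ \Phi_0^{-1}(\O_{y_j}) = L_j(n+1)[n], \qquad
   \Phi_1^{-1}(\O_{y_j}) = L'_j(n+1)[n]. \]
Hence $\Phi_1^{-1}\Phi_0(L_j) = L'_j$.

By \eqref{degrees}, the degree of $L_j$ on $\P$ is $n+1-j$, which runs through
$1, \dotsc, n+1$. So Lemma \ref{commute} gives $\KN_{n+1}(L_j) = L'_j$ as well.
Thus $\Xi(L_j) \cong L_j$, and Lemmas \ref{is_flop} and \ref{window} finish the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fourth}]
For line bundles $x \in J'$ and $y \in J$, bimultiplicativity and symmetry give
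\[ \Q(y,\iota x) = \PP(y, x^{-1} \otimes G) \otimes \PP(y,G)^{-1}
   = \Q(x,y)^\vee \otimes \M(x)^{-1}. \]
The two outer terms are maximal Cohen--Macaulay sheaves on $J' \times_B J$, and we
have just identified them outside codimension $2$. So they are isomorphic. Read as
kernels from $y$ to $x$, and combined with \eqref{inverse}, this says that
\[ \iota^* \circ \Phi_0 = \M^{-1}(-n-1) \circ \Phi_1^{-1}[-n]. \]
Proposition \ref{fourier_flop} then gives
\[ \Phi_0^2 = \iota_* \circ \M^{-1}(-n-1) \circ \KN_{n+1}[-n]. \]

Because $b$ is odd, $\gamma \equiv n+1 \pmod 2$. Let $\Phi$ be the equivalence
with kernel $\Q(j)$, where $2j = n+1-\gamma$. Line bundles from $B$ commute with
all the functors above, so
\[ \Phi^2 = \iota_* \circ \Lambda \circ \KN_{n+1}[-n] = \Psi[-n]. \]
Squaring and using \eqref{half}, we get $\Phi^4 = P_{\O_\P}[-2n]$.
\end{proof}

\section{The structure sheaf} \label{structure}

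We keep the notation of \S\ref{fourth}, and now choose $c^2$ so that $\P$ becomes
the zero section of a second fibration.

Let $s = (0,C_2,-n)$ be the Mukai vector of the first term of \eqref{extension},
and put
\[ \lambda = 2s-v = (0,\, C_2-C_1,\, -n-1) \in v^\perp. \]
We have $s^2 = -2$, $\langle s,v \rangle = n-1$, and $\lambda^2 = -2N$. A class
$w \in v^\perp$ has degree $\langle w,s \rangle = \frac12 \langle w,\lambda \rangle$
on a line in $\P$.

Set $r = N+1$. For an integer $t$, consider
\[ w = (r,\ -rC_1 - (r+1)A,\ -t). \]
One checks that
\[ \langle w,v \rangle = 0, \qquad \langle w,s \rangle = 1, \qquad
   \langle w,f \rangle = r. \]
The even integer $w^2$ is a constant plus $2rt$, and does not involve $c$. Take
any $t$ with $w^2 > 2Nr^2$, and \emph{choose} $c^2 = -w^2$. Then
\[ e := w + (0,c,0) \in \NS(J) \]
satisfies
\[ e^2 = 0, \qquad \langle e,s \rangle = 1, \qquad \langle e,f \rangle = r. \]

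\begin{prop} \label{e_nef}
The class $e$ is nef and lies on no wall.
\end{prop}

\begin{proof}
For every algebraic class $a$, the pairing $\langle a,v \rangle$ is divisible by
$n-1$. So if $a$ defines a wall, then $\langle a,v \rangle$ is $0$ or $n-1$. Put
$\mu = a$ or $\mu = 2a-v$, respectively. Then the wall is $\mu^\perp$, where
$\mu \in \NS(J)$ satisfies either
\begin{enumerate}
\item[(i)] $\mu^2 = -2$, or
\item[(ii)] $-2N \le \mu^2 < 0$ and $\mu \equiv \lambda \pmod{2\NS(J)}$.
\end{enumerate}
The class $e$ lies in the closure of the positive cone, since
$\langle e,f \rangle > 0$. By Theorem \ref{nef} it is enough to show that each such
$\mu$ is non-zero on $e$, with the same sign that it has on an ample class $H$.

Suppose first that $\langle \mu,f \rangle = 0$. Then $\mu = (0,D,\chi)$ with
$D \cdot h = 0$. By \eqref{short}, we are in case (ii), and up to sign
$\mu = \lambda + 2kf$ for some $k \in \Z$. Thus $\langle \mu,e \rangle = 2+2kr$,
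which is positive for $k \ge 0$ and negative for $k < 0$.

To compare with $H$, note that $\langle H,f \rangle > 0$, and that
$\langle H,\lambda \rangle > 0$ because of the lines in $\P$. Moreover $J$ contains
the non-split extensions
\[ 0 \to \O_{C_1}(-1) \to F \to \O_{C_2}(-n) \to 0. \]
Their first term has Mukai vector $v-s+f$, so $\langle H,\lambda-2f \rangle < 0$.
Hence $\langle H,\lambda+2kf \rangle$ is also positive for $k \ge 0$ and negative
for $k < 0$.

In the remaining case we may assume that $x := \langle \mu,f \rangle > 0$. Since
$f$ is nef, $\mu$ is then positive on $H$. Suppose for a contradiction that
$m := -\langle \mu,e \rangle \ge 0$. Write
\[ \mu = \frac{x}{r}\,e - \frac{m}{r}\,f + \nu, \]
where $\nu$ is orthogonal to $e$, $f$, and $v$. Then $\nu = (0,D,*)$ with
$D \in \frac1r \Pic(S)$ and $D \cdot h = 0$, and
\begin{equation} \label{estimate}
-2N \le \mu^2 = D^2 - 2xm/r \le D^2.
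\end{equation}
Let $z \in \Z$ be the coefficient of $c$ in $\mu$, so that the coefficient of $c$
in $D$ is $z - x/r$. Since $c^2 < -2Nr^2$ and $h^\perp$ is negative definite,
\eqref{estimate} forces $x = zr$. Thus $z \ge 1$, and $\mu - ze = (0,D,*)$ is
integral. By \eqref{short} there are two possibilities.

If $D = \pm(C_1-C_2)$, then \eqref{estimate} gives $m = 0$. We have
$\mu - ze = \mp\lambda + yf$ for some integer $y$. Pairing with $e$ gives
$yr = \pm2$, which is impossible since $r > 2$.

If $D = 0$, then $\mu = ze + yf$ for some integer $y$, so $\mu^2 = 2zyr$. This is
negative, so it is at most $-2r < -2N$, again a contradiction.
\end{proof}

\begin{prop} \label{second}
There is a polarized K3 surface $(\hat S,\hat h)$ of degree $2n-2$ such that every
curve in $|\hat h|$ is integral, and an isomorphism from its relative compactified
Jacobian $\hat J$ to $J$ which takes the zero section to $\P$.
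\end{prop}

\begin{proof}
The classes $s$ and $e$ span a unimodular hyperbolic plane in $H^*(S,\Z)$. Its
orthogonal complement is a K3 lattice with a Hodge structure of K3 type. By
surjectivity of the period map, there is a K3 surface $\hat S$ and a Hodge
isometry $g\colon H^*(\hat S,\Z) \to H^*(S,\Z)$ with
\[ g(1,0,1) = s, \qquad g(0,0,-1) = e. \]
From $\langle v,e \rangle = 0$ and $\langle v,s \rangle = n-1$ we get
\[ g^{-1}(v) = (0,\hat h,1-n) \]
for some $\hat h \in \Pic(\hat S)$ with $\hat h^2 = 2n-2$. In particular $\hat S$
is projective. The sublattice $\Z v + \Z e$ is saturated, because $v$ is primitive
and the coefficients of $c$ in $v$ and $e$ are $0$ and $1$. Hence $\hat h$ is
primitive.

We claim that there is no non-zero $D \in \Pic(\hat S)$ with
\[ D^2 \ge -2, \qquad 0 \le D \cdot \hat h \le n-1. \]
Such a $D$ would not be proportional to $\hat h$. So the projection of
$a = g(0,D,0)$ to $v^\perp$ would be orthogonal to $e$ without being proportional
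to it, and would therefore have negative square. Then $a^\perp$ would be a wall
through $e$, contrary to Proposition \ref{e_nef}.

By the claim, no $(-2)$-class is orthogonal to $\hat h$. After changing $g$ by
reflections and a sign on $H^2(\hat S,\Z)$, we may assume that $\hat h$ is ample.
A non-integral member of $|\hat h|$ would have an integral component of degree at
most $n-1$, which the claim also excludes. So all members are integral, and the
general one is smooth. Let $\hat J$ be the moduli space of class
$(0,\hat h,1-n)$.

The isometry $g$ matches the walls of $\hat J$ with those of $J$. It takes the nef
class $(0,0,-1)$ to the nef class $e$, which lies on no wall. By Theorem
\ref{nef}, it therefore identifies the two nef cones. Theorem \ref{torelli} now
gives an isomorphism $\hat J \cong J$.

Since $g(1,0,1) = s$, this isomorphism takes a line in the zero section to a curve
numerically equivalent to a line in $\P$. Such a curve is contracted by the
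morphism of Lemma \ref{is_flop}, so it lies in $\P$. The zero section is covered by
lines and has dimension $n$, so its image is $\P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_O}]
Let $X = J \cong \hat J$, and let $\hat\Phi$ be the autoequivalence of $D^b(X)$
induced by Arinkin's Poincar\'e sheaf for $\hat J \to |\hat h|$. That sheaf is
trivial when the first variable lies in the zero section. So by Proposition
\ref{second} we have $\hat\Phi(\O_\P) = \O_X$. Put
$R = \hat\Phi \circ \Phi \circ \hat\Phi^{-1}$. By Theorem \ref{thm_fourth},
\[ P_{\O_X} = \hat\Phi \circ P_{\O_\P} \circ \hat\Phi^{-1} = R^4[2n]. \]
Thus $R^2[n]$ is a square root of $P_{\O_X}$, and for even $n$ the functor
$R[n/2]$ is a fourth root.

Every sufficiently large $t$ gives a $16$-dimensional family of surfaces $S$, and
the argument applies to all members of Picard rank $4$. The transcendental lattice
of $X$ is that of $S$, and the absolute value of its discriminant grows with $t$.
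So we obtain infinitely many distinct families.
\end{proof}

\begin{rmk}
The square root $R^2[n] = \hat\Phi \Psi \hat\Phi^{-1}$ can be obtained from
\eqref{half} and Proposition \ref{second} alone. It uses Theorem
\ref{autoduality} only for integral curves; the reducible case is needed only for
the fourth root.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{adm} N.~Addington, W.~Donovan, and C.~Meachan.
Mukai flops and $\P$-twists.
\emph{J. Reine Angew. Math.} 748 (2019), 227--240.

\bibitem{adm2} N.~Addington, W.~Donovan, and C.~Meachan.
Moduli spaces of torsion sheaves on K3 surfaces and derived equivalences.
\emph{J. Lond. Math. Soc.} 93 (2016), 846--865.

\bibitem{arinkin} D.~Arinkin.
Autoduality of compactified Jacobians for curves with plane singularities.
\emph{J. Algebraic Geom.} 22 (2013), 363--388.

\bibitem{bm} A.~Bayer and E.~Macr\`i.
MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones,
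Lagrangian fibrations.
\emph{Invent. Math.} 198 (2014), 505--590.

\bibitem{cautis} S.~Cautis.
Flops and about: a guide.
In \emph{Derived categories in algebraic geometry}, Eur. Math. Soc., 2012.

\bibitem{ht} D.~Huybrechts and R.~Thomas.
$\P$-objects and autoequivalences of derived categories.
\emph{Math. Res. Lett.} 13 (2006), 87--98.

\bibitem{kawamata} Y.~Kawamata.
$D$-equivalence and $K$-equivalence.
\emph{J. Differential Geom.} 61 (2002), 147--171.

\bibitem{markman} E.~Markman.
A survey of Torelli and monodromy results for holomorphic-symplectic varieties.
In \emph{Complex and differential geometry}, Springer, 2011.

\bibitem{msy} D.~Maulik, J.~Shen, and Q.~Yin.
Algebraic cycles and Hitchin systems.
arXiv:2407.05177.

\bibitem{mrv1} M.~Melo, A.~Rapagnetta, and F.~Viviani.
Fine compactified Jacobians of reduced curves.
\emph{Trans. Amer. Math. Soc.} 369 (2017), 5341--5402.

\bibitem{mrv2} M.~Melo, A.~Rapagnetta, and F.~Viviani.
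Fourier--Mukai and autoduality for compactified Jacobians, II.
\emph{Geom. Topol.} 23 (2019), 2335--2395.

\bibitem{morrison} D.~Morrison.
On K3 surfaces with large Picard number.
\emph{Invent. Math.} 75 (1984), 105--121.

\bibitem{mukai} S.~Mukai.
Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves.
\emph{Nagoya Math. J.} 81 (1981), 153--175.

\bibitem{namikawa} Y.~Namikawa.
Mukai flops and derived categories.
\emph{J. Reine Angew. Math.} 560 (2003), 65--76.

\bibitem{pt} T.~P\u{a}durariu and Y.~Toda.
Quasi-BPS categories for Higgs bundles.
Preprint, 2024.

\bibitem{sibilla} N.~Sibilla.
A note on mapping class group actions on derived categories.
\emph{Proc. Amer. Math. Soc.} 142 (2014), 1837--1848.

\bibitem{tu} Y.~Toda and H.~Uehara.
Tilting generators via ample line bundles.
\emph{Adv. Math.} 223 (2010), 1--29.

\bibitem{vdb} M.~Van den Bergh.
Three-dimensional flops and noncommutative rings.
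\emph{Duke Math. J.} 122 (2004), 423--455.

\bibitem{verbitsky} M.~Verbitsky.
Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds.
\emph{Duke Math. J.} 162 (2013), 2929--2986.

\end{thebibliography}

\end{document}
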